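\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,proof}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\newcommand{\FNL}{\mathrm{FNL}}
\newcommand{\FNLe}{\mathrm{FNL_e}}
\newcommand{\ATIME}{\mathrm{ATIME}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\bs}{\backslash}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Grammars over the Full Nonassociative Lambek Calculus: Recognizing Power and Connection to Alternating Finite-Change Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buszkowski and Farulewski (2009) proved that grammars over the nonassociative Lambek calculus with additive conjunction and disjunction are context-free, provided that the distributive law is added to the calculus. As far as we know, the case of the calculus $\FNL$ itself, which lacks this law, has remained open. We show that $\FNL$-grammars are equivalent to alternating finite-change systems, which are rewriting games where each position of a word is changed a bounded number of times. It follows that $\FNL$-grammars generate every language of nonempty words in alternating linear time, including non-semilinear and PSPACE-complete ones, and that all their languages lie in alternating time $O(n\log n)$. It also follows that derivability in $\FNL$ is PSPACE-complete, even for sequents composed of a fixed finite set of types. Finally, we prove that conjunction can be eliminated from $\FNL$-grammars, and that PSPACE-complete languages are still generated when the exchange rule is added.
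\end{abstract}

\section{Introduction}\label{sec_intro}

A categorial grammar consists of a lexicon and a logic. The lexicon assigns types to symbols, and a word is accepted if the logic derives a distinguished type from the types of its symbols. Each logic thus determines a class of languages, and one would like to know which features of the logic are responsible for the size of this class.

The two basic logics are the associative Lambek calculus \cite{Lambek58} and the nonassociative one \cite{Lambek61}. In the latter, the antecedent of a sequent is a binary tree that cannot be rearranged. Both give exactly the context-free languages without the empty word. This is due to Buszkowski \cite{Buszkowski86} and Kandulski \cite{Kandulski88} in the nonassociative case and to Pentus \cite{Pentus93} in the associative one.

A standard extension adds conjunction $\wedge$ and disjunction $\vee$, called additives. Associative grammars with additives are not context-free \cite{Kanazawa92}, and they generate an NP-complete language \cite{KO24}. The known nonassociative result points in the other direction. Buszkowski and Farulewski \cite{BF09} proved that grammars over the nonassociative calculus with \emph{distributive} additives are context-free, even if Boolean negation and finitely many nonlogical axioms are allowed.

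The usual sequent rules for the additives do not yield distributivity. They yield the \emph{full nonassociative Lambek calculus} $\FNL$. The proof in \cite{BF09} relies on the finiteness of finitely generated distributive lattices, so it does not apply to $\FNL$. To our knowledge, it has not been determined whether $\FNL$-grammars are context-free. Nor have we found the complexity of $\FNL$ in the literature. Hardness is known for neighbouring problems: the associative calculus with additives is PSPACE-complete (see \cite{KKS19}), the Boolean nonassociative calculus is PSPACE-hard \cite{LinMa14}, and derivability from nonlogical axioms in $\FNL$ is undecidable \cite{Chvalovsky15}.

We answer both questions. We introduce \emph{alternating finite-change systems} and prove that they generate exactly the languages of $\FNL$-grammars. This class lies between $\ATIME(n)$ and $\ATIME(n\log n)$. In particular, removing the distributive law takes us from context-free languages to PSPACE-complete ones.

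The method comes from Pshenitsyn's work on the Lambek calculus with permutation \cite{Pshenitsyn22}. Its key idea is that a grammar can simulate a rewriting process of linearly restricted length, because the type of each symbol can store a bounded number of rule applications. The idea was later used for first-order linear logic \cite{Pshenitsyn25}, and Moot \cite{Moot26} adapted it to several type-logical grammars, obtaining NP-complete languages. In all these constructions, a stored rule travels to the place where it is needed; Moot's construction explicitly requires some form of associativity, together with extraction and infixation. In $\FNL$ nothing can travel, so a stored rule can rewrite only its own symbol and cannot inspect any other one. We overcome this by letting an opponent \emph{challenge} each move. A challenge freezes the word, and the legality of the move is then checked by a finite automaton. The reading of additives as moves of two players goes back to \cite{LMSS92}, and checking a guess on a separate universal branch is a standard use of alternation \cite{CKS81}.

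Section \ref{sec_prelim} fixes the calculus and the facts we cite. Section \ref{sec_afcs} introduces alternating finite-change systems and their normal form. Section \ref{sec_main} contains the equivalence theorem and its corollaries. Section \ref{sec_variants} treats the calculus without conjunction and the calculus with exchange. Section \ref{sec_conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec_prelim}

All languages generated by grammars or systems are subsets of $\Sigma^+$, where $\Sigma$ is a finite alphabet. A relation between words of equal length over $V$ is identified with a language over $V\times V$. Turing machines have several tapes. We write $\ATIME(f(n))$ for the class of languages accepted by alternating machines in time $O(f(n))$. We use three classical results.
\begin{description}
\item[(F1)] Every language accepted by a Turing machine in linear time has the form $h(L_1\cap L_2\cap L_3)$, where $L_1,L_2,L_3$ are context-free and $h$ is a letter-to-letter homomorphism \cite{BG70}.
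\item[(F2)] Every set of finite labelled binary trees definable in monadic second-order logic (MSO) is recognized by a deterministic bottom-up tree automaton \cite{TW68}. Such an automaton can be run in linear time by reading the prefix notation of a tree from right to left with a stack.
\item[(F3)] Alternating polynomial time equals PSPACE \cite{CKS81}.
\end{description}

\subsection{Full Nonassociative Lambek Calculus}

\emph{Types} are built from primitive types using $\cdot$, $\bs$, $/$, $\wedge$, $\vee$. A \emph{structure} is a type or an expression $(\Gamma\circ\Delta)$, where $\Gamma,\Delta$ are structures. The notation $\Gamma[\Delta]$ singles out one occurrence of a substructure. A \emph{sequent} has the form $\Gamma\to C$, where $C$ is a type. The axioms of $\FNL$ are $p\to p$ for primitive $p$, and the rules are as follows:
\[
\infer[(\bs\to)]{\Gamma[\Delta\circ A\bs B]\to C}{\Delta\to A & \Gamma[B]\to C}
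\qquad
\infer[(\to\bs)]{\Gamma\to A\bs B}{A\circ\Gamma\to B}
\]
\[
\infer[(/\to)]{\Gamma[B/A\circ\Delta]\to C}{\Delta\to A & \Gamma[B]\to C}
\qquad
\infer[(\to/)]{\Gamma\to B/A}{\Gamma\circ A\to B}
\]
\[
\infer[(\cdot\to)]{\Gamma[A\cdot B]\to C}{\Gamma[A\circ B]\to C}
\qquad
\infer[(\to\cdot)]{\Gamma\circ\Delta\to A\cdot B}{\Gamma\to A & \Delta\to B}
\]
\[
\infer[(\wedge\to)]{\Gamma[A_1\wedge A_2]\to C}{\Gamma[A_i]\to C}
\qquad
\infer[(\to\wedge)]{\Gamma\to A\wedge B}{\Gamma\to A & \Gamma\to B}
\]
\[
\infer[(\vee\to)]{\Gamma[A\vee B]\to C}{\Gamma[A]\to C & \Gamma[B]\to C}
\qquad
\infer[(\to\vee)]{\Gamma\to A_1\vee A_2}{\Gamma\to A_i}
\]
The compound type introduced by a rule is its \emph{major} type. All sequents $A\to A$ are derivable, and cut is admissible (see \cite{GO10}). Fragments are denoted by listing their connectives, as in $\FNL(\bs,\wedge,\vee)$. A structure is \emph{left-nested} if it has the form $(\dots((A_1\circ A_2)\circ A_3)\dots)\circ A_n$.

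\begin{definition}
An \emph{$\FNL$-grammar} is a triple $G=\langle\Sigma,S,\triangleright\rangle$, where $S$ is a type and $\triangleright$ is a finite relation between symbols of $\Sigma$ and types. An \emph{initial sequent} for a word $a_1\dots a_n$ is a sequent $\Gamma\to S$ such that the leaves $A_1,\dots,A_n$ of $\Gamma$, read from left to right, satisfy $a_i\triangleright A_i$. The language $L(G)$ consists of the words that have a derivable initial sequent.
\end{definition}

\subsection{Phase Models}

Let $(M,\circ)$ be a set with a binary operation, which we extend to subsets elementwise. A \emph{nucleus} is a closure operator $\cl$ on subsets of $M$ such that $\cl(U)\circ\cl(U')\subseteq\cl(U\circ U')$. Choose a closed set $\sem{p}$ for each primitive type $p$, and put
\begin{align*}
\sem{A\bs B}&=\{z\mid \sem{A}\circ\{z\}\subseteq\sem{B}\}, &
\sem{A\wedge B}&=\sem{A}\cap\sem{B},\\
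\sem{B/A}&=\{z\mid \{z\}\circ\sem{A}\subseteq\sem{B}\}, &
\sem{A\vee B}&=\cl(\sem{A}\cup\sem{B}),\\
\sem{A\cdot B}&=\cl(\sem{A}\circ\sem{B}).
\end{align*}
The closed sets form a residuated lattice-ordered groupoid under these operations (see \cite{GO10}). This gives the following standard soundness statement.

\begin{lemma}\label{lem_phase}
Let $\Gamma\to C$ be derivable, let $A_1,\dots,A_n$ be the leaves of $\Gamma$, and let $z_i\in\sem{A_i}$. Then the product of $z_1,\dots,z_n$, bracketed as in $\Gamma$, belongs to $\sem{C}$. If $\circ$ is commutative on $M$, this remains true when the exchange rule is added to $\FNL$.
\end{lemma}

\section{Alternating Finite-Change Systems}\label{sec_afcs}

The following formalism is a two-player relative of the finite-change automata of von Braunm\"uhl and Verbeek \cite{BV79}, which may rewrite each tape cell only a bounded number of times.

\begin{definition}
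An \emph{alternating finite-change system (AFCS)} is a tuple $\A=\langle\Sigma,V,\rho,R,P,K\rangle$, where
\begin{enumerate}
\item $V\supseteq\Sigma$ is a finite alphabet and $\rho\colon V\to\mathbb{N}$ is a \emph{rank} function;
\item $R$ is a set of \emph{steps}, that is, of pairs $(x,y)$ of distinct words of equal length such that, at each position $i$, either $x_i=y_i$ or $\rho(y_i)<\rho(x_i)$;
\item $P$ is a finite set of \emph{forks} $X\Rightarrow Y_1|\dots|Y_k$, where $k\ge1$, $X,Y_j\in V$ and $\rho(Y_j)<\rho(X)$;
\item $K\subseteq V^+$ is the \emph{goal}.
\end{enumerate}
The set $W(\A)$ of \emph{winning} words is the least subset of $V^+$ such that
\begin{itemize}
\item $K\subseteq W(\A)$;
\item if $(x,y)\in R$ and $y\in W(\A)$, then $x\in W(\A)$;
\item if $X\Rightarrow Y_1|\dots|Y_k$ is in $P$ and $uY_jv\in W(\A)$ for all $j$, then $uXv\in W(\A)$.
\end{itemize}
The language of $\A$ is $L(\A)=W(\A)\cap\Sigma^+$. Two systems are \emph{equivalent} if they have the same language.
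\end{definition}

Informally, Prover tries to reach $K$. She either makes a step or selects a position and a fork. In the second case Refuter chooses the outcome.

\begin{definition}
An AFCS is \emph{linear-time} if $R$ and $K$ are decidable in deterministic linear time. It is \emph{regular} if $R$ and $K$ are regular. It is \emph{free} if $R=\emptyset$.
\end{definition}

For example, give $a,b,c$ rank $1$ and their primed copies rank $0$. Let a step prime one $a$, one $b$ and one $c$, and take $P=\emptyset$ and $K=(a')^+(b')^+(c')^+$. This regular AFCS generates $\{a^nb^nc^n\mid n\ge1\}$.

\begin{remark}
Every move decreases the total rank of the word. Hence a play starting from a word of length $n$ has at most $Cn$ moves, where $C$ is the largest rank. This is the linear restriction of \cite{Pshenitsyn22}, with the difference that each position pays for its own changes. It also allows us to argue by induction on the total rank.
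\end{remark}

A move in a free system changes one letter without looking at any other letter. Nevertheless, we have the following normal form.

\begin{theorem}\label{th_normal}
Every linear-time AFCS is equivalent to a free regular AFCS.
\end{theorem}

The proof uses two lemmas. The first one contains the challenge argument.

\begin{lemma}\label{lem_challenge}
Every linear-time AFCS is equivalent to a free linear-time AFCS. Every regular AFCS is equivalent to a free regular AFCS.
\end{lemma}
\begin{proof}
Let $\A=\langle\Sigma,V,\rho,R,P,K\rangle$. We first split steps into one-letter moves with side conditions, and then remove the conditions.

\emph{Stage 1.} For all $X,Y\in V$ with $\rho(Y)<\rho(X)$, add a \emph{proposed} letter $\langle X,Y\rangle$ and a \emph{confirmed} letter $\langle X,Y\rangle^!$. Call the resulting alphabet $V_1$. Give $X$, $\langle X,Y\rangle$ and $\langle X,Y\rangle^!$ the ranks $3\rho(X)+1$, $3\rho(X)$ and $3\rho(X)-1$, respectively. All new ranks are positive. For $z\in V_1^+$, obtain $\mathrm{old}(z)$ and $\mathrm{new}(z)$ by replacing each added letter with its first and second component, respectively.

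Consider the following moves. Each has a \emph{guard}, which is a condition on the current word $z$.
\begin{enumerate}
\item[(a)] $X\Rightarrow\langle X,Y\rangle$, if $z$ has no confirmed letter.
\item[(b)] $\langle X,Y\rangle\Rightarrow\langle X,Y\rangle^!$, if $z$ has no confirmed letter and $(\mathrm{old}(z),\mathrm{new}(z))\in R$.
\item[(c)] $\langle X,Y\rangle\Rightarrow Y$, if $z$ has a confirmed letter.
\item[(d)] $\langle X,Y\rangle^!\Rightarrow Y$, if $z$ has exactly one letter outside $V$.
\item[(e)] Any fork of $P$, if $z\in V^+$.
\end{enumerate}
All these moves decrease rank. Write a move $m$ as $X_m\Rightarrow Y_1|\dots|Y_k$, and let $K_m\subseteq V_1^+$ be its guard. Let $W_1$ be the least set that contains $K$ and satisfies, for every $m$,
\begin{equation}\label{eq_guard}
uX_mv\in K_m\ \text{ and }\ uY_1v,\dots,uY_kv\in W_1\quad\Longrightarrow\quad uX_mv\in W_1.
\end{equation}
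Consider a sequence of permitted moves that leaves $V^+$ at a word $x$ and first returns to $V^+$ at a word $y$. It consists of some moves (a), one move (b), some moves (c), and one move (d). It involves no branching, and its intermediate words are outside $K$. Such a sequence exists exactly when $(x,y)\in R$. Therefore $W_1\cap V^+=W(\A)$.

\emph{Stage 2.} For each move $m$, add a \emph{challenge letter} $?_m$ of rank $0$. The free system $\A'$ has the forks
\[
X_m\Rightarrow Y_1|\dots|Y_k|\,?_m
\]
and the goal
\[
K'=K\ \cup\ \bigcup_m\{u\,?_m\,v\mid u,v\in V_1^*,\ uX_mv\in K_m\}.
\]
If $R$ and $K$ are regular, or decidable in linear time, then so is $K'$.

A word with at least two challenge letters is not winning in $\A'$, since it is outside $K'$ and no fork removes a challenge letter. Any fork applied to a word with exactly one challenge letter has an outcome with two of them. So such a word is winning if and only if it already belongs to $K'$.

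Thus, for $u,v\in V_1^*$, the word $u\,?_m\,v$ is winning if and only if $uX_mv\in K_m$. On words over $V_1$, the clause for the fork corresponding to $m$ is therefore exactly (\ref{eq_guard}). It follows that $W(\A')\cap V_1^+=W_1$, and so $L(\A')=L(\A)$.
\end{proof}

\begin{lemma}\label{lem_regular}
Every free linear-time AFCS is equivalent to a regular AFCS.
\end{lemma}
\begin{proof}
Let $V$ and $K$ be the alphabet and the goal of the given system. By (F1), $K=h(L_1\cap L_2\cap L_3)$, and we may assume that no $L_t$ contains the empty word. Take a grammar $H_t$ for $L_t$ in Greibach normal form, with start symbol $S_t$. Define the \emph{code} of a production $r=(A\to bB_1\dots B_k)$ as $c(r)=\bar AB_k\dots B_1$, where $\bar A$ is a new symbol. A \emph{cancellation} deletes a factor $B\bar B$.

Codes describe the stack operations in a leftmost derivation: $\bar A$ pops $A$, and $B_k\dots B_1$ is pushed. Hence $b_1\dots b_n\in L_t$ if and only if there are productions $r_1,\dots,r_n$ of $H_t$, with terminals $b_1,\dots,b_n$, such that cancellations reduce $c(r_1)\dots c(r_n)$ to $\bar S_t$.

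Let $\ell$ be the largest length of a code. Add as new letters all triples $(z_1,z_2,z_3)$ of words of length at most $\ell$ over the nonterminals and their barred copies. The rank of a triple is $|z_1|+|z_2|+|z_3|$, and the old ranks are increased by $3\ell+1$. The $t$-th \emph{track} of a word of triples is the concatenation of its $t$-th components. Keep the old forks and allow two kinds of steps.
\begin{enumerate}
\item In a word over $V$, replace every letter $X$ with a triple $(c(r_1),c(r_2),c(r_3))$, where $r_t$ is a production of $H_t$ and the three productions have a common terminal $b$ with $h(b)=X$.
\item In a word of triples, perform one cancellation on one track. The two deleted symbols may lie in different letters.
\end{enumerate}
The new goal consists of the words of triples whose tracks are $\bar S_1,\bar S_2,\bar S_3$. The steps and the goal are regular.

A word of triples is winning if and only if its tracks reduce to $\bar S_1,\bar S_2,\bar S_3$. Thus a word over $V$ has a step to a winning word if and only if it belongs to $K$. Consequently, both systems have the same winning words over $V$.
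\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_normal})]
Apply the first part of Lemma \ref{lem_challenge}, then Lemma \ref{lem_regular}, and then the second part of Lemma \ref{lem_challenge}.
\end{proof}

\section{Equivalence of Alternating Finite-Change Systems and FNL-Grammars}\label{sec_main}

We translate free regular systems into grammars in Section \ref{ssec_to_fnl}, and grammars into linear-time systems in Section \ref{ssec_from_fnl}. Theorem \ref{th_normal} then closes the circle.

\subsection{From AFCS to FNL-Grammars}\label{ssec_to_fnl}

\begin{construction}[a grammar for a free regular AFCS]\label{con_grammar}
Let $\A=\langle\Sigma,V,\rho,\emptyset,P,K\rangle$ be regular. We assume $K\ne\emptyset$; otherwise it suffices to assign one primitive type to all symbols and to take another one as $S$.

Fix a complete deterministic finite automaton for $K$, with initial state $q_0$ and transition function $\delta$. Let $Q$ be the set of states reached from $q_0$ by nonempty words. We regard these states as primitive types. By induction on $\rho(X)$, define $T(X)$ as the conjunction of the following types, in any order and with any bracketing:
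\begin{enumerate}
\item $\delta(q_0,X)$;
\item $q\bs\delta(q,X)$, for each $q\in Q$;
\item $T(Y_1)\vee\dots\vee T(Y_k)$, for each fork $X\Rightarrow Y_1|\dots|Y_k$ in $P$.
\end{enumerate}
Let $S$ be the disjunction of the accepting states in $Q$. The grammar $G(\A)=\langle\Sigma,S,\triangleright\rangle$ assigns to each $a\in\Sigma$ the single type $T(a)$.
\end{construction}

The type $T(X)$ stores every possible future of a position holding $X$. Choosing a conjunct of the third kind makes a move. Choosing one of the first two kinds ends the play at that position and passes the letter to the automaton.

\begin{theorem}\label{th_to_fnl}
$L(G(\A))=L(\A)$. Moreover, a word belongs to this language if and only if its left-nested initial sequent is derivable.
\end{theorem}

\begin{lemma}\label{lem_complete}
If $X_1\dots X_n\in W(\A)$ and $\Gamma$ is the left-nested structure with leaves $T(X_1),\dots,T(X_n)$, then $\Gamma\to S$ is derivable.
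\end{lemma}
\begin{proof}
We use induction on the definition of $W(\A)$.

\emph{Case 1:} $X_1\dots X_n\in K$. Put $q_i=\delta(q_0,X_1\dots X_i)$. Applying $(\bs\to)$ $n-1$ times to axioms, we derive
\[
(\dots(q_1\circ q_1\bs q_2)\circ\dots)\circ q_{n-1}\bs q_n\ \to\ q_n.
\]
The $i$-th leaf is a conjunct of $T(X_i)$, and $q_n$ is a disjunct of $S$. The rules $(\wedge\to)$ and $(\to\vee)$ give $\Gamma\to S$.

\emph{Case 2:} the word is winning by a fork $X_i\Rightarrow Y_1|\dots|Y_k$. Single out the $i$-th leaf of $\Gamma$. By the induction hypothesis, $\Gamma[T(Y_j)]\to S$ is derivable for each $j$. The rule $(\vee\to)$ gives $\Gamma[T(Y_1)\vee\dots\vee T(Y_k)]\to S$, and $(\wedge\to)$ gives $\Gamma[T(X_i)]\to S$.
\end{proof}

For the converse, we turn the game into a phase model. For a set $U$ of words, let $\Win(U)$ be the least superset of $U$ that is closed under the clause for the forks of $P$. This is a closure operator, $\Win(K)=W(\A)$, and $\Win(\emptyset)=\emptyset$.

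\begin{lemma}\label{lem_nucleus}
$\Win(U)\,\Win(U')\subseteq\Win(UU')$.
\end{lemma}
\begin{proof}
A fork is applicable in any context. Hence induction on the definition of $\Win$ gives $\Win(U)\,Z\subseteq\Win(UZ)$ and $Z\,\Win(U)\subseteq\Win(ZU)$ for every set $Z$. Therefore
\[
\Win(U)\,\Win(U')\subseteq\Win(U\,\Win(U'))\subseteq\Win(\Win(UU'))=\Win(UU').\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_to_fnl})]
By Lemma \ref{lem_nucleus}, $\Win$ is a nucleus on $V^+$ with concatenation. Put $L_q=\{u\in V^+\mid\delta(q_0,u)=q\}$ and $\sem{q}=\Win(L_q)$. Then $\sem{S}=\Win(K)=W(\A)$.

We claim that $X\in\sem{T(X)}$ for each letter $X$. We use induction on $\rho(X)$ and check the three kinds of conjuncts.
\begin{enumerate}
\item $X\in L_{\delta(q_0,X)}\subseteq\sem{\delta(q_0,X)}$.
\item $\sem{q}X\subseteq\Win(L_qX)\subseteq\sem{\delta(q,X)}$, so $X\in\sem{q\bs\delta(q,X)}$.
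\item By the induction hypothesis, $\sem{T(Y_1)\vee\dots\vee T(Y_k)}$ contains $Y_1,\dots,Y_k$. This set is closed, so it contains $X$.
\end{enumerate}
By Lemma \ref{lem_phase}, if any initial sequent for $w$ is derivable, then $w\in\sem{S}=W(\A)$. Lemma \ref{lem_complete} gives the converse, with the left-nested sequent.
\end{proof}

\begin{remark}
With the distributive law, each $T(X)$ could be rewritten as a disjunction of conjunctions. Refuter would then have to disclose all his answers before the play, including where he intends to challenge. This is why the construction does not conflict with \cite{BF09}.
\end{remark}

\subsection{From FNL-Grammars to AFCS}\label{ssec_from_fnl}

In the simulation, Prover chooses rules and Refuter chooses premises. We have to store the current sequent so that each cell changes only a bounded number of times. For this purpose we keep the syntax tree of the initial sequent fixed and mark the part of it that is still in use.

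Fix a grammar $G=\langle\Sigma,S,\triangleright\rangle$. Let $\tau$ be the syntax tree of an initial sequent for a word of length $n$. Its root is labelled by $\to$, its other inner vertices by $\circ$ or by connectives, and its leaves by primitive types. It has at most $cn$ vertices, where $c$ depends only on $G$. Vertices within types have the usual polarity: $S$ is positive, the antecedent types are negative, and polarity is reversed exactly when we pass to the denominator of a division.

A \emph{marking} gives each vertex of $\tau$ one of the following statuses, whose ranks are shown in parentheses:
\[
\textit{new}\ (5),\quad \textit{open}\ (4),\quad \textit{asked}\ (3),\quad \textit{first}\ (2),\quad \textit{second}\ (2),\quad \textit{used}\ (1),\quad \textit{gone}\ (0).
\]
Let $Z$ be the set of vertices that are neither new nor gone. Degrees below are computed in the undirected subgraph induced by $Z$. At a vertex of degree $3$, we name the three directions according to its label:
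\begin{center}
\begin{tabular}{c|ccc}
vertex & first operand & second operand & output\\\hline
$\circ$ or $\cdot$ & left child & right child & parent\\
$A\bs B$ & $A$ & parent & $B$\\
$B/A$ & parent & $A$ & $B$
\end{tabular}
\end{center}

\begin{definition}
A marking \emph{represents} a sequent $\Gamma\to C$ if the following conditions hold.
\begin{enumerate}
\item The set $Z$ is connected. Its vertices of degree $1$ are open, and its other vertices are used. All proper descendants of open vertices are new.
\item Exactly one open vertex is positive, and it is the root of an occurrence of $C$. Each vertex of degree $3$ has a label from the table, and its output leads towards this positive vertex.
\item Suppress the vertices of degree $2$, read each vertex of degree $3$ as $\circ$ with its two operands, and read each negative open vertex as the type rooted at it. The structure attached to the positive open vertex is then $\Gamma$.
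\end{enumerate}
\end{definition}

In the \emph{initial marking}, the roots of $S$ and of the antecedent types are open, their proper ancestors are used, and all other vertices are new. It represents the initial sequent.

Suppose that a marking represents the conclusion of a rule application. The major type corresponds to an open vertex $v$. For a chosen premise, define the \emph{update} of the marking as follows.
\begin{itemize}
\item The vertex $v$ becomes used. Those of its children that are displayed in the chosen premise become open.
\item For $(\bs\to)$, $(/\to)$ and $(\to\cdot)$, let $d$ be the vertex corresponding to the $\circ$ displayed in the conclusion. This is the vertex of degree $3$ nearest to $v$. One component of $Z\setminus\{d\}$ contains $v$, and the other two hold the side types of the two premises. All vertices in the component of the premise that was not chosen become gone.
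\end{itemize}

\begin{lemma}\label{lem_update}
The updated marking represents the chosen premise.
\end{lemma}
\begin{proof}
For the four additive rules, $v$ gets degree $2$ and is suppressed. The chosen child takes its place, with the same polarity.

For $(\cdot\to)$, $(\to\bs)$ and $(\to/)$, the vertex $v$ gets degree $3$. According to the table, it is read as $A\circ B$, $A\circ\Gamma$ and $\Gamma\circ A$, respectively. In the last two cases $B$ becomes the positive open vertex. The outputs that led to $v$ now lead through $v$ to $B$.

For the remaining three rules, both $v$ and $d$ get degree $2$. The surviving component is thus attached directly to the newly opened child of $v$. For $(\bs\to)$ and $(/\to)$, this attaches either $\Delta$ to the positive vertex $A$, or the context $\Gamma[\,]\to C$ to the negative vertex $B$. For $(\to\cdot)$, it attaches $\Gamma$ to $A$ or $\Delta$ to $B$. In a surviving $\Delta$ or $\Gamma$ that is attached to a new positive vertex, all outputs led towards $d$, so they now lead to that vertex. In a surviving context, they still lead to $C$.
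\end{proof}

\begin{construction}[an AFCS for a grammar]\label{con_system}
Encode a marked tree by listing its vertices with their statuses in prefix order, padding the list with blanks to length $cn$, and cutting it into $n$ blocks of length $c$. The alphabet of $\A(G)$ consists of $\Sigma$ and all possible blocks. The rank of a block is the sum of the ranks of its statuses, and the letters of $\Sigma$ have rank $5c+1$.

The steps are as follows. Steps 2 and 3 require that no vertex has status asked, first or second.
\begin{enumerate}
\item Replace $w\in\Sigma^+$ with the initially marked tree of any initial sequent for $w$.
\item If a one-premise rule is applicable, perform its update.
\item If a two-premise rule is applicable with major vertex $v$, make $v$ asked.
\item If $v$ has status first or second, perform the update for the corresponding premise, treating $v$ as open. The rule application is determined by $v$.
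\end{enumerate}
A block containing an asked vertex has one fork. Its two outcomes change the status of the leftmost such vertex to first and to second. The goal consists of the markings that represent axioms.

On words that do not arise from input words, the meaning of steps 2--4 is immaterial. We discard any pairs of such words that violate the rank condition on steps.
\end{construction}

\begin{theorem}\label{th_from_fnl}
$\A(G)$ is a linear-time AFCS, and $L(\A(G))=L(G)$.
\end{theorem}
\begin{proof}
Step 1 lowers the rank of every letter, and all other moves only lower statuses. So $\A(G)$ is an AFCS.

To verify step 1, we check the syntax of the tree and its marking, and compare the antecedent types with $w$ from left to right. This takes linear time. For steps 2--4, regard a pair of words as one tree carrying two markings. Polarity, degrees, the nearest vertex of degree $3$, and the component lying in a given direction are all MSO-definable.

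Applicability of a rule depends on the label and polarity of $v$, and on the following conditions. For $(\to\cdot)$, the vertex $d$ must exist. For $(/\to)$ and $(\bs\to)$, it must exist and have $v$ as its first and second operand, respectively. Thus steps 2--4 are MSO-definable. So is the goal, since only finitely many primitive types occur. By (F2), the system is linear-time.

We now show that a marking representing a sequent is winning if and only if this sequent is derivable. We use induction on the total rank. The marking can be winning in exactly three ways:
\begin{itemize}
\item it represents an axiom;
\item step 2 leads to a winning marking;
\item step 3 leads to a winning marking.
\end{itemize}
After step 3, the only available move is the fork, and after either outcome the only available move is step 4. So the third case means that the updates for both premises are winning. By Lemma \ref{lem_update} and the induction hypothesis, the three cases say that the sequent is an axiom or follows by a rule from derivable premises.

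Finally, an input word is outside the goal and admits only step 1. It is therefore winning if and only if one of its initial sequents is derivable.
\end{proof}

Combining Theorems \ref{th_normal}, \ref{th_to_fnl} and \ref{th_from_fnl}, we obtain the main result.

\begin{theorem}\label{th_main}
The following are equivalent for $L\subseteq\Sigma^+$:
\begin{enumerate}
\item $L$ is generated by an $\FNL$-grammar;
\item $L$ is the language of a linear-time AFCS;
\item $L$ is the language of a free regular AFCS;
\item $L$ is generated by an $\FNL(\bs,\wedge,\vee)$-grammar that assigns one type to each symbol.
\end{enumerate}
\end{theorem}

\subsection{Corollaries}

The equivalence places $\FNL$-grammars among the standard complexity classes, up to a logarithmic factor in time.

\begin{corollary}\label{cor_atime}
Every language $L\subseteq\Sigma^+$ in $\ATIME(n)$ is generated by an $\FNL$-grammar. Every language generated by an $\FNL$-grammar is in $\ATIME(n\log n)$.
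\end{corollary}
\begin{proof}
Let an alternating machine accept $L$. We may assume that it halts within $cn$ steps on every branch and that each configuration has at most two successors. Then a word $w$ of length $n$ is in $L$ if and only if
\[
\exists b_1\,\forall b_1'\ \dots\ \exists b_{cn}\,\forall b_{cn}'\quad \Pi(w,b_1b_1'\dots b_{cn}b_{cn}').
\]
Here the variables range over bits. The predicate $\Pi$ runs the machine, resolving its $j$-th step by $b_j$ in an existential state and by $b_j'$ in a universal one. It is decidable in linear time.

Let a letter of an AFCS consist of an input symbol and $c$ slots. A slot is empty, or contains $(b,*)$, or contains $(b,b')$. These options contribute $2$, $1$ and $0$ to the rank. Identify input symbols with the letters whose slots are all empty. If no slot contains $*$, a step writes $(0,*)$ or $(1,*)$ in the leftmost empty slot of the word. A fork replaces $*$ with $0$ or $1$. The goal requires that all slots hold two bits and that $\Pi$ is true. This linear-time AFCS generates $L$, so Theorem \ref{th_main} applies.

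For the second claim, take a free regular AFCS for the language, and let $C$ be its largest rank. An alternating machine writes a list of at most $Cn$ moves. For each move, it existentially chooses a position, in binary, and a fork, and then universally chooses an outcome. At an existentially chosen moment it stops, guesses a word $y$ of length $n$, and checks that $y\in K$. Finally, it universally chooses a position $i$ and scans the list, checking that the moves at $i$ are successively applicable and turn $w_i$ into $y_i$. This takes time $O(n\log n)$.
\end{proof}

\begin{corollary}\label{cor_noncf}
$\FNL$-grammars generate languages that are not context-free. They generate $\{ww\mid w\in\{a,b\}^+\}$, the non-semilinear language $\{a^{n^2}\mid n\ge1\}$, and a PSPACE-complete language.
\end{corollary}
\begin{proof}
The first two languages are decidable in linear time. By (F3), some PSPACE-complete language belongs to $\ATIME(n^k)$ for some $k$. Padding its words to length $n^k$ gives a PSPACE-complete language in $\ATIME(n)$. Now apply Corollary \ref{cor_atime}.
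\end{proof}

\begin{corollary}\label{cor_pspace}
Derivability in $\FNL$ is PSPACE-complete. There is a fixed finite set of types of $\FNL(\bs,\wedge,\vee)$ such that the problem is already PSPACE-hard for left-nested sequents composed of these types.
\end{corollary}
\begin{proof}
Each premise of a rule has fewer connectives than its conclusion. Proof search therefore runs in alternating polynomial time, and (F3) gives the upper bound. For hardness, apply Construction \ref{con_grammar} to a free regular AFCS with a PSPACE-complete language. By Theorem \ref{th_to_fnl}, mapping a word to its left-nested initial sequent is a reduction.
\end{proof}

\section{Removing Conjunction and Adding Exchange}\label{sec_variants}

Construction \ref{con_grammar} uses both additives. Disjunction cannot be dispensed with. Indeed, the map sending an element to its principal downset embeds the Lindenbaum algebra of $\FNL(\cdot,\bs,/,\wedge)$ into the distributive residuated algebra of all its downsets. The distributive calculus is therefore conservative over this fragment, and grammars without $\vee$ are context-free by \cite{BF09}. Conjunction, on the other hand, can be removed.

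\begin{theorem}\label{th_nowedge}
$\FNL$-grammars are equivalent to $\FNL(\cdot,\bs,/,\vee)$-grammars.
\end{theorem}

In the associative calculus, a different replacement of conjunction by disjunction appears in \cite{KO24}. Our substitute resembles Lambek's construction of a common lower bound of two types \cite{Lambek58}. It is a product of two factors, each of which can take the other as its argument.

\begin{proof}
By Theorem \ref{th_main}, it suffices to modify Construction \ref{con_grammar}. For each letter $X$, take a fresh primitive type $e_X$ and put
\[
A\sqcap_X B=D\cdot\big((e_X\vee D)\bs B\big),\qquad\text{where } D=A/(e_X\bs B).
\]
Define $T'(X)$ in the same way as $T(X)$, but join the listed types by $\sqcap_X$ and use $T'(Y_j)$ in place of $T(Y_j)$.

The sequent $(e_X\vee D)\bs B\to e_X\bs B$ is derivable. Hence $(/\to)$ and $(\cdot\to)$ lead from $\Gamma[A]\to C$ to $\Gamma[A\sqcap_XB]\to C$. The sequent $D\to e_X\vee D$ is also derivable, so $(\bs\to)$ and $(\cdot\to)$ lead from $\Gamma[B]\to C$ to the same conclusion. Thus the rule $(\wedge\to)$ holds for $\sqcap_X$, and Lemma \ref{lem_complete} holds for $T'$.

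For the converse, we split each letter into two halves. Let
\[
M=V^+\cup\{l_X,r_X\mid X\in V\}\cup\{\bot\}.
\]
The product of two words is their concatenation, $l_X\circ r_X=X$, and all other products equal $\bot$. Put $\cl(U)=\Win(U\cap V^+)\cup(U\setminus V^+)$.

To see that $\cl$ is a nucleus, take $y\in\cl(U)$ and $z\in\cl(U')$. If both are words, use Lemma \ref{lem_nucleus}. If neither is a word, then $y\in U$ and $z\in U'$. If exactly one is a word, then $y\circ z=\bot$. In this case the corresponding set $U$ or $U'$ contains a word, because $\Win(\emptyset)=\emptyset$, and so $\bot\in U\circ U'$.

Interpret the states as before, and put $\sem{e_X}=\{l_X\}$. Call a type \emph{$X$-good} if its value contains $X$ and does not contain $\bot$. If $A$ and $B$ are $X$-good, then we compute successively
\[
\sem{e_X\bs B}=\{r_X\},\qquad \sem{D}=\sem{e_X\vee D}=\{l_X\},\qquad \sem{(e_X\vee D)\bs B}=\{r_X\}.
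\]
Hence $\sem{A\sqcap_XB}=\cl(\{X\})$, and $A\sqcap_XB$ is $X$-good.

It follows by induction on rank that $T'(X)$ is $X$-good. Indeed, each listed type contains $X$, as in the proof of Theorem \ref{th_to_fnl}. The values of states do not contain $\bot$. Neither does $\sem{q\bs\delta(q,X)}$, because $\sem{q}\ne\emptyset$. For the disjunctions, this follows from the induction hypothesis. Since again $\sem{S}=W(\A)$, Lemma \ref{lem_phase} completes the proof.
\end{proof}

Now let $\FNLe$ be $\FNL$ with the exchange rule, which infers $\Gamma[\Delta_2\circ\Delta_1]\to C$ from $\Gamma[\Delta_1\circ\Delta_2]\to C$. Exchange loses part of the word order, but one endmarker is enough to recover it.

\begin{theorem}\label{th_exchange}
Let $L\subseteq\Sigma^+$ be generated by an $\FNL$-grammar, and let $\#$ be a new symbol. There is an $\FNLe$-grammar $G$ with $L(G)\cap\#\Sigma^+=\#L$. Consequently, $\FNLe$-grammars generate non-context-free and PSPACE-complete languages, and derivability in $\FNLe$ is PSPACE-complete.
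\end{theorem}
\begin{proof}
We may assume $L\neq\emptyset$. Apply Construction \ref{con_grammar} to a free regular AFCS $\A$ for $L$, with three changes: include $q_0$ in $Q$, omit the conjuncts of the first kind, and assign the type $q_0$ to $\#$. The proof of Lemma \ref{lem_complete} shows that the left-nested initial sequent for $\#w$ is derivable whenever $w\in L$.

For the converse, let $M=\#V^*\cup V\cup\{\bot\}$. Put $u\circ X=X\circ u=uX$ for $u\in\#V^*$ and $X\in V$, and let all other products equal $\bot$. This operation is commutative. Put $\cl(U)=\Win(U\setminus\{\bot\})\cup(U\cap\{\bot\})$.

Forks preserve each of the sets $\#V^*$ and $V$. Hence $\cl(U)$ meets one of the three parts of $M$ only if $U$ does. This gives the nucleus condition for products equal to $\bot$, and Lemma \ref{lem_nucleus} gives it for all other products.

Put $\sem{q}=\Win(\{\#u\mid u\in V^*,\ \delta(q_0,u)=q\})$. Then $\#\in\sem{q_0}$. As before, $X\in\sem{T(X)}$, and now $\sem{S}=\#W(\A)$. Suppose that an initial sequent for $\#a_1\dots a_n$ is derivable. By Lemma \ref{lem_phase}, the corresponding product of $\#,a_1,\dots,a_n$ belongs to $\#W(\A)$, so it is not $\bot$. Every subtree with at least two leaves must then contain the leftmost leaf $\#$. Thus the bracketing is left-nested and the product equals $\#a_1\dots a_n$. Therefore $a_1\dots a_n\in L$.

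The lower bounds now follow from Corollary \ref{cor_noncf}, since context-free languages are closed under intersection with regular languages. The PSPACE upper bounds follow by proof search as in Corollary \ref{cor_pspace}, with structures treated as unordered trees.
\end{proof}

\section{Conclusion}\label{sec_conclusion}

The context-freeness theorem of \cite{BF09} depends essentially on distributivity. Without this law, nonassociative grammars with additives generate exactly the languages of linear-time alternating finite-change systems, and some of these languages are PSPACE-complete. For the lower bound, the multiplicative part of the calculus only has to run a finite automaton.

Several questions remain open.
\begin{enumerate}
\item Can the logarithmic gap in Corollary \ref{cor_atime} be closed? It comes from Prover's freedom to choose any position at each move. In particular, we do not know whether all languages of $\FNL$-grammars are context-sensitive.
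\item Is this class of languages closed under complement? Simply exchanging the players does not work, since only Prover chooses positions.
\item The proof of Theorem \ref{th_nowedge} uses the product. What is the power of $\FNL(\bs,/,\vee)$-grammars?
\end{enumerate}

Finally, the proof shows that the linear restriction of \cite{Pshenitsyn22} is useful even in a logic that cannot move the rules stored in the lexicon. It is enough that each symbol carries its own rules and that every use of a rule can be challenged.

\end{document}
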